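\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper, left=3cm, right=2cm]{geometry}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{definition}[theorem]{\bf Definition}
\newtheorem{corollary}[theorem]{\bf Corollary}
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{Links of the derivatives of semiholomorphic polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bode and Hirasawa showed that for any two links there is a semiholomorphic polynomial $f(u,v,\bar v)$ with a weakly isolated singularity whose link is the first one, while the second is a sublink of the link of $f_u$. We prove that the second link can be realised exactly, and that the same holds for any finite collection of partial derivatives. More generally, given pairwise non-proportional differential operators $D_1,\ldots,D_r$ with constant coefficients and arbitrary links $L_1,\ldots,L_r$, there is a semiholomorphic polynomial $f$ such that each $D_if$ has a weakly isolated singularity with link $L_i$. The analogous statement for isolated singularities is false: if $f$ has an isolated singularity and the links of $f$ and $f_u$ are knots, then the link of $f$ or its mirror image is strongly quasipositive.
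\end{abstract}

\section{Introduction}\label{sec:intro}

The zeros of a polynomial map $\R^4\to\R^2$ near a singular point can be knotted, and so can the zeros of its derivatives. In this paper we ask how the resulting links are related. The answer depends on the notion of singularity. For weakly isolated singularities there is no relation at all, while isolated singularities do impose restrictions.

Let $f:\R^4\to\R^2=\C$ be a polynomial map that vanishes at the origin together with its first derivatives, and put $V_f=f^{-1}(0)$. The origin is an \textbf{isolated singularity} if $df$ has rank 2 at all other nearby points. It is a \textbf{weakly isolated singularity} if this holds at all other nearby points of $V_f$. In both cases $V_f$ meets all small spheres around the origin in the same link type $L_f$, the \textbf{link of the singularity}. Akbulut and King \cite{ak} realised every link by a weakly isolated singularity. Links of isolated singularities are fibered by a theorem of Milnor \cite{milnor}, and Benedetti and Shiota \cite{bs} conjectured the converse. All prescribed links in this paper are non-empty.

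We use complex coordinates $u$ and $v=x+\rmi y$ on $\R^4$ and call $f$ \textbf{semiholomorphic} if it is a polynomial in $u$, $v$ and $\bar v$. Bode \cite{bode} proved the theorem of Akbulut and King in this class. Bode and Hirasawa \cite[Theorem 1.1]{bh} then showed that for any links $L_1$, $L_2$ there is a semiholomorphic $f$ such that $f$ and $f_u$ have weakly isolated singularities, $L_f=L_1$, and $L_2$ is a \emph{sublink} of $L_{f_u}$. The additional components arise because their construction traverses a loop of polynomials twice. They obtain equality when $L_2$ is the closure of the square of a braid with sufficiently many strands. They also propose to compare polynomial maps through the links of all their first derivatives \cite[Section 4]{bh}.

Our main result removes the additional components and controls any finite number of derivatives at once.

\begin{theorem}\label{thm:main}
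Let $D_1,\ldots,D_r\in\C[\partial_u,\partial_v,\partial_{\bar v}]$ be non-zero differential operators with constant coefficients, no two of which are proportional. Let $L_1,\ldots,L_r$ be links in $S^3$. Then there is a semiholomorphic polynomial $f$ such that, for every $i$, the polynomial $D_if$ has a weakly isolated singularity at the origin whose link is $L_i$.
\end{theorem}

The case $D_1=1$, $D_2=\partial_u$ gives $L_f=L_1$ and $L_{f_u}=L_2$. We may equally prescribe the links of all $\partial_u^a\partial_v^b\partial_{\bar v}^cf$ with $a+b+c\leq m$, for any $m$. The hypothesis on the operators cannot be weakened, since proportional operators produce the same link. For general real polynomial maps we obtain the following jet version of the theorem of Akbulut and King.

\begin{corollary}\label{cor:real}
Let $m\geq0$ and choose a link $L_I$ for every multi-index $I\in\mathbb{Z}_{\geq0}^4$ with $|I|\leq m$. Then there is a polynomial map $f:\R^4\to\R^2$ such that every partial derivative $\partial^If$ with $|I|\leq m$ has a weakly isolated singularity at the origin with link $L_I$.
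\end{corollary}

Theorem~\ref{thm:main} follows from a statement about braids. We write $\mathbb{B}_N$ for the braid group on $N$ strands and $\sigma_1,\ldots,\sigma_{N-1}$ for its Artin generators.

\begin{theorem}\label{thm:braids}
Let $D_1,\ldots,D_r$ be as in Theorem~\ref{thm:main} and let $e_i$ be the degree of $D_i$ in $\partial_u$. Let $n\geq 3+\max_ie_i$ and $B_i\in\mathbb{B}_{n-e_i}$. Then there is a semiholomorphic polynomial $f$ with $\deg_uf=n$ such that for every $i$
\begin{itemize}
\item $D_if$ has a weakly isolated singularity at the origin,
\item $D_if(u,0)$ has a zero of order $n-e_i$ at $u=0$,
\item the $n-e_i$ roots of $D_if(\cdot,v)$ near $0$ form the braid $B_i$, up to conjugation, as $v$ runs around a small circle about $0$.
\end{itemize}
\end{theorem}

For partial derivatives and knots of braid index at least 3 this gives the smallest possible degree in $u$, see the end of Section~\ref{sec:sing}.

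It is natural to hope that the singularity of $f$ can be made isolated whenever its link is fibered. We show that this is false, already for the pair $f$, $f_u$.

\begin{theorem}\label{thm:iso}
Let $f$ be a semiholomorphic polynomial with an isolated singularity such that $f_u$ has a weakly isolated singularity. If $L_f$ and $L_{f_u}$ are knots, then $L_f$ or its mirror image is strongly quasipositive. In particular, if $L_f$ is the figure-eight knot, then $L_{f_u}$ is not a knot.
\end{theorem}

The figure-eight knot does occur with $L_{f_u}$ equal to the 2-component unlink, by \cite[Theorem 1.5]{bh}. We do not determine all pairs $(L_f,L_{f_u})$ that arise from isolated singularities.

Our construction builds on an idea from \cite{bode}, also used in \cite{bh}: a degenerate weighted homogeneous polynomial produces singular crossings, which are resolved by terms of higher order. That the roots and the critical points of a \emph{loop} of polynomials can form any two braids is \cite[Theorem 1.2]{bh}, and Salter \cite{salter} determined the joint monodromy of roots and critical points. The new difficulty is to resolve a crossing of one $D_if$, on one side of the origin, without affecting any other. To control derivatives in $v$ we insert fast loops into the highest derivative of a path, a device familiar from convex integration \cite{gromov}. Theorem~\ref{thm:iso} rests on Rudolph's division of the saddle points into positive and negative ones \cite{rudolph}.

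Section~\ref{sec:paths} studies paths of polynomials that cross the discriminant. In Section~\ref{sec:templates} we construct one path whose derivatives encode all the braids $B_i$. Section~\ref{sec:sing} turns this path into a polynomial and proves Theorems~\ref{thm:braids} and \ref{thm:main} and Corollary~\ref{cor:real}. Theorem~\ref{thm:iso} is proved in Section~\ref{sec:iso}.

\section{Nodal paths of polynomials}\label{sec:paths}

We always write polynomials in $z$ as $g=\sum_l g_lz^l/l!$, so that $\partial_z$ shifts the coefficients. Fix $N\geq3$ and $\alpha\in\C\setminus\{0\}$. Let $X$ be the space of polynomials of degree $N$ with distinct roots and $g_N\in\alpha\R_{>0}$. Its fundamental group is $\mathbb{B}_N$. Let $W_N$ be the vector space of polynomials of degree less than $N$. We call $g\in W_N$ \textbf{regular} if it is non-zero and has $N-1$ distinct roots. For $\theta>0$ put
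\[
[\theta,g]=\theta^2\alpha z^N/N!+g.
\]
If $g$ is regular and $\theta$ is small, then $[\theta,g]$ lies in $X$ and has one very large root.

\begin{definition}\label{def:nodal}
A smooth path $\gamma$ in $W_N$ is \textbf{nodal} if $\gamma(s)$ is regular except at finitely many interior parameter values $s_0$, the \textbf{nodes}, each of which has one of the following types.
\begin{itemize}
\item Type $0$: the polynomial $\gamma(s_0)$ has degree $N-1$, a double root at $0$ and no other multiple root, and $\omega:=\gamma_0'(s_0)\neq0$.
\item Type $\infty$: the polynomial $\gamma(s_0)$ has degree $N-2$ and simple roots, and $\omega:=\gamma_{N-1}'(s_0)\neq0$.
\end{itemize}
We call $\omega$ the \textbf{velocity} of the node. A \textbf{labelling} assigns to each node a number $\varepsilon\in\{-1,0,1\}$. The label $0$ is allowed only at nodes of type $\infty$ with $\alpha\gamma_{N-2}(s_0)/\omega^2\notin\R_{>0}$.
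\end{definition}

The labels describe how to push $\gamma$ into $X$. Let $\gamma$ be labelled, $0<\kappa<1$ and $\delta>0$. For a $C^1$-path $g$ in $W_N$ and a node $s_0$ of $\gamma$, put $\xi=g_0(s_0)/\omega$ if $s_0$ has type $0$ and $\xi=g_{N-1}(s_0)/\omega$ if it has type $\infty$. Let $\mathcal{U}(\kappa,\delta)$ be the set of pairs $(\theta,g)$ with $0<\theta<\delta$ and $\|g-\gamma\|_{C^1}<\delta$ such that at every node
\begin{align}
\varepsilon\im\xi&>\kappa|\xi|+|g_1(s_0)|^2/\delta&&\text{(type $0$)},\label{eq:a}\\
\varepsilon\im\xi&>\kappa|\xi|+\theta/\delta&&\text{(type $\infty$, $\varepsilon\neq0$)},\label{eq:b}\\
|\xi|&<\delta\theta&&\text{(type $\infty$, $\varepsilon=0$)}.\label{eq:c}
\end{align}
This set is convex. It contains the \textbf{standard resolutions}, for which $0<\theta\ll\eta\ll1$ and $g$ is obtained from $\gamma$ by adding, at each node, $\rmi\varepsilon\eta\omega\chi(s-s_0)$ to the coefficient $\gamma_0$ or $\gamma_{N-1}$, according to the type. Here $\chi$ is an even bump function with small support and $\chi(0)=1$.

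\begin{lemma}\label{lem:resolve}
For every $\kappa$ and all sufficiently small $\delta$ we have $[\theta,g(s)]\in X$ for all $(\theta,g)\in\mathcal{U}(\kappa,\delta)$ and all $s$.
\end{lemma}
\begin{proof}
Otherwise there is a sequence of values $\delta\to0$ with pairs $(\theta,g)$, parameters $s$ and multiple roots $z$ of $[\theta,g(s)]$. We may assume that $s\to s_0$ and that $z$ converges in $\C\cup\{\infty\}$. The limit is a multiple root of $\gamma(s_0)$, regarded as a binary form of degree $N$. Hence $s_0$ is a node, and $z$ tends to $0$ or $\infty$ according to its type.

Put $\zeta=z$ or $\zeta=1/z$, respectively, and let $F_0+F_1\zeta+F_2\zeta^2+\cdots$ be $[\theta,g(s)]$ or $\zeta^N[\theta,g(s)]$. Its coefficients are bounded and $F_2\to C\neq0$. At a multiple root $\zeta\to0$ we have $F_1=-(2C+o(1))\zeta$ and $F_0=(C+o(1))\zeta^2$, so
\begin{equation}\label{eq:disc}
F_1^2=(4C+o(1))F_0.
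\end{equation}
Let $t=s-s_0$. Since $g\to\gamma$ in $C^1$, the coefficient $g_0(s)$ (type $0$) or $g_{N-1}(s)$ (type $\infty$) equals $\omega(\xi+t+o(t))$. If $|\im\xi|>\kappa|\xi|$, its modulus is eventually at least $c(|\xi|+|t|)>0$, with a fixed $c>0$.

In case \eqref{eq:a} we get $|F_0|\geq c(|\xi|+|t|)$ and $|F_1|^2\leq2\delta|\xi|+O(t^2)=o(|F_0|)$. In case \eqref{eq:b} we get $(N-1)!\,|F_1|\geq c\theta/\delta$ and $F_0=\theta^2\alpha/N!=o(|F_1|^2)$. Both contradict \eqref{eq:disc}. In case \eqref{eq:c} we have $(N-1)!\,F_1=\omega(t+o(t)+o(\theta))$. Then \eqref{eq:disc} shows that $(t/\theta)^2$ converges to a positive multiple of the non-zero number $\alpha\gamma_{N-2}(s_0)/\omega^2$. This number is therefore positive, which was excluded.
\end{proof}

By convexity, all these paths in $X$ are homotopic, through paths whose endpoints have the form $[\theta,h]$ with $\theta$ small and $h$ near an endpoint of $\gamma$. We call their homotopy class the \textbf{class} of the labelled path $\gamma$. It is represented by the standard resolutions, so it does not depend on $\kappa$ and is compatible with concatenation. We will use two further properties.

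\begin{itemize}
\item[(S)] A perturbation of $\gamma$ that is $C^0$-small everywhere, is $C^1$-small near the nodes and vanishes at the nodes yields a nodal path with the same nodes. With the same labels, it has the same class. Indeed, at $\gamma(s_0)$ the non-regular polynomials form a smooth hypersurface with tangent hyperplane $g_0=0$ or $g_{N-1}=0$. Since $\omega\neq0$, the path is not tangent to it and no new nodes appear nearby. Near the nodes the new standard resolutions belong to the old set $\mathcal{U}(1/2,\delta)$, and elsewhere the polynomials stay regular.
\item[(R)] Suppose that we traverse a nodal path and return along it. Every node is visited twice, with opposite velocities, and we call the two visits \textbf{partners}. If partners have opposite labels, the standard resolution retraces itself and the class is trivial. Here $0$ counts as opposite to itself.
\end{itemize}

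\begin{lemma}\label{lem:gen}
There are nodal paths $\psi^1,\ldots,\psi^{N-1}$ in $W_N$ with a common starting point such that the following hold.
\begin{enumerate}
\item[i)] The polynomials $\psi^l(s)/\alpha$ are real, and $\partial_z^e\psi^l(s)$ has simple roots for all $s$ and $1\leq e\leq N-3$.
\item[ii)] Each $\psi^l$ has exactly one node of type $0$ and at most one of type $\infty$, at which the label $0$ is allowed.
\item[iii)] Traverse $\psi^l$ and return. Give the label $0$ to the nodes of type $\infty$ and the same label $\varepsilon$ to both nodes of type $0$. Then the two choices $\varepsilon=\pm1$ give the classes $\sigma_l$ and $\sigma_l^{-1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $q$ be monic of degree $N-2$ with simple roots in $(-1,1)$. The path $h^t=\alpha(tz-1)q(z)$, $t\in[-1,1]$, has a single node, of type $\infty$, at $t=0$. There $\alpha h^0_{N-2}/\omega^2<0$, so the label $0$ is allowed. By Lemma~\ref{lem:resolve} the real polynomials $[\theta,h^t]/\alpha$ have simple roots for small $\theta$. Their roots are real for $t=-1$, and hence for all $t$. The large root is positive for $t=-1$ and negative for $t=1$. Thus, among the $N$ roots in increasing order, those near the roots of $h^{-1}$ have positions $1,\ldots,N-1$ and those near the roots of $h^1$ have positions $2,\ldots,N$.

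All our paths start at $h^{-1}$. For $l\leq N-2$ we select its roots in positions $l$ and $l+1$. For $l=N-1$ we first follow $h^t$ to $h^1$ and select its two largest roots. We then move all roots along the real line, preserving their order and the leading coefficient, until the selected ones are $\pm\sqrt{t_0}$ and the others lie outside $[-1,1]$. We finish with the path $\pm\alpha(z^2+t)\tilde q(z)$, $t\in[-t_0,t_0]$, where $\tilde q$ carries the other roots and $t_0>0$ is small. It has a node of type $0$ at $t=0$. The pieces are parametrised so that they join smoothly.

Up to and including this node all roots are real, with at most one double root, so i) holds by Rolle's theorem. It continues to hold for $t\leq t_0$ if $t_0$ is small. In iii) the standard resolution passes the node of type $0$ on one side and returns on the other. It therefore encircles the discriminant once, in a direction determined by $\varepsilon$, and the selected roots perform a half-twist. Before this, all $N$ roots stay real and distinct, so the half-twist is $\sigma_l^{\pm1}$.
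\end{proof}

\section{Braids formed by the derivatives of a path}\label{sec:templates}

From now on we fix the data of Theorem~\ref{thm:braids} and a bound $m\geq1$ for the orders of the $D_i$. We regard the $D_i$ as polynomials in $\partial_u,\partial_y,\partial_x$ and order the monomials $\partial_u^j\partial_y^p\partial_x^q$ lexicographically by $(j,p,q)$. Let $Q_i(\partial_x,\partial_y)$ be the coefficient of $\partial_u^{e_i}$ in $D_i$ and let $k_i=\deg Q_i$. After a generic rotation of the $v$-plane, $\partial_y^{k_i}$ occurs in $Q_i$ for all $i$. After scaling the operators, the leading term of $D_i$ is
\[
\partial_u^{e_i}\partial_y^{k_i},
\]
and the $D_i$ are pairwise distinct. Choose a polynomial $E(x,y)$ with $\alpha_i:=(Q_iE)(0)\neq0$ for all $i$. For the $i$th operator we use Section~\ref{sec:paths} with $N=N_i:=n-e_i$ and $\alpha=\alpha_i$, and we write $X_i$ for the space $X$.

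In Section~\ref{sec:sing} all braiding will take place in the thin region $|y|\leq x^w$, for an even number $w$. In suitable coordinates $(z,s)$, the restriction of $D_if$ to a vertical segment of this region will be close to $\partial_z^{e_i}\partial_s^{k_i}P$, for a single path $P$. The two sides $x>0$ and $x<0$ will differ only in how they resolve the nodes. In this section we construct $P$.

We begin with the behaviour at the ends of the path. For $0\leq j<n$ put $m_j=m(2(n-j)-1)$ and $C_j=(6m_0^m)^{-j^2}$. For a non-constant even polynomial $\lambda(s)$ with non-negative coefficients, define $P^\lambda:\R\to W_n$ by $P^\lambda_j(s)=C_j\lambda(s)^{m_j}$. We write $P^*$ for the path given by $\lambda=s^2$.

\begin{lemma}\label{lem:concave}
For $0\leq k\leq m$ and $s\neq0$ the numbers $h_j=(\sgn s)^k\partial_s^kP_j^\lambda(s)$ are positive and satisfy $h_j^2\geq36h_{j-1}h_{j+1}$ for $0<j<n-1$.
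\end{lemma}
\begin{proof}
By symmetry let $s>0$. Fa\`a di Bruno's formula expresses $\lambda^{-m_j}\partial_s^k\lambda^{m_j}$ as a sum over the partitions of $\{1,\ldots,k\}$. A partition with blocks of sizes $k_1',\ldots,k_t'$ contributes $\prod_a\lambda^{(k_a')}/\lambda\geq0$, multiplied by $m_j(m_j-1)\cdots(m_j-t+1)\in[1,m_0^m]$. Hence $h_j=C_j\lambda^{m_j}Z\rho_j$, with $Z>0$ independent of $j$ and $1\leq\rho_j\leq m_0^m$. The claim follows from $2m_j=m_{j-1}+m_{j+1}$ and $C_j^2=36m_0^{2m}C_{j-1}C_{j+1}$.
\end{proof}

Let $\Omega_i(\pm1)$ be the set of polynomials $g$ of degree $N=N_i$ with
\begin{equation}\label{eq:omega}
g_N\in\alpha_i\R_{>0},\qquad \operatorname{Re}\bigl((\pm1)^{k_i}g_l\bigr)>0\quad(l<N),\qquad |g_l|^2>9|g_{l-1}g_{l+1}|\quad(0<l<N).
\end{equation}
Inequalities of the last kind are a classical way to separate roots, see \cite{hutchinson}. They pass to the ordinary coefficients $g_l/l!$. On the circle where the terms of degree $l-1$ and $l+1$ have equal modulus, the term of degree $l$ exceeds the sum of all others, because $2\sum_{t\geq1}3^{-t}=1$. By Rouch\'e's theorem this circle encloses exactly $l$ roots. So all roots are simple and $\Omega_i(\pm1)\subset X_i$. These two sets are contractible, being convex in the coordinates $\log|g_l|$, $\arg g_l$. By the same argument and Lemma~\ref{lem:concave}, $\partial_z^{e_i}\partial_s^{k_i}P^*(s)$ is regular for $s\neq0$.

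\begin{definition}\label{def:template}
A \textbf{template of level $k$}, where $-1\leq k\leq m$, consists of a smooth path $P:\R\to W_n$ that equals $P^*$ outside a compact subset of $(-1,1)$, and a finite set $S\subset(-1,1)$. Every $s_0\in S$ has a type, $0$ or $\infty$, and an \textbf{owner} $o\in\{1,\ldots,r\}$ with $k_o\leq k$. Points of type $0$ also carry two signs $\varepsilon^+,\varepsilon^-$. For every $i$ with $k_i\leq k$ we require the following.
\begin{enumerate}
\item[(T1)] The path $\gamma^i=\partial_z^{e_i}\partial_s^{k_i}P:[-1,1]\to W_{N_i}$ is nodal. Its nodes of type $0$ are the points of $S$ of type $0$ with $(e_o,k_o)=(e_i,k_i)$. Its nodes of type $\infty$ are the points of $S$ of type $\infty$ with $k_o=k_i$.
\end{enumerate}
At a node $s_0$ of $\gamma^i$ the velocity $\omega$ is the same as for $\gamma^o$. Put $\Delta=D_i-D_o$ if $s_0$ has type $0$, and $\Delta=\partial_u^{n-1}(Q_i-Q_o)$ if it has type $\infty$.
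\begin{enumerate}
\item[(T2)] If $\Delta\neq0$ has leading term $\mu\,\partial_u^j\partial_y^p\partial_x^q$, then $\beta:=\mu\,\partial_s^pP_j(s_0)/\omega$ is not real.
\item[(T3)] If $\Delta=0$ and $s_0$ has type $\infty$, then the label $0$ is allowed at $s_0$.
\end{enumerate}
\end{definition}

A template gives each $\gamma^i$ two labellings, indexed by $+$ and $-$. The label of a node is
\begin{equation}\label{eq:labels}
\begin{cases}
(\pm1)^q\sgn\im\beta&\text{if }\Delta\neq0,\\
0&\text{if $\Delta=0$ and the type is }\infty,\\
\varepsilon^\pm&\text{if $\Delta=0$ and the type is }0.
\end{cases}
\end{equation}
Since the operators are distinct, the last case occurs only for $i=o$. The corresponding classes $b_i^+$ and $b_i^-$ are homotopy classes of paths in $X_i$ from $\Omega_i(-1)$ to $\Omega_i(1)$. As both sets are contractible, $b_i^+(b_i^-)^{-1}$ is an element of $\pi_1(X_i,\Omega_i(-1))$, which we identify with $\mathbb{B}_{N_i}$.

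\begin{proposition}\label{prop:template}
There is a template of level $m$ with $b_i^+(b_i^-)^{-1}=B_i$ for all $i$.
\end{proposition}
\begin{proof}
We construct, by induction on $k$, a template of level $k$ that satisfies the equation for all $i$ with $k_i\leq k$. For $k=-1$ take $P^*$ and $S=\emptyset$. Now let $k\geq0$. Let $Y\subset W_n$ be the set of $g$ such that $\partial_z^{e_i}g$ is regular for all $i$ with $k_i=k$. Its complement is a proper complex algebraic subset, so $Y$ is open, dense and connected.

\emph{Step 1: raising the level.} We perturb the template of level $k-1$ so that $\partial_s^kP$ lies in $Y$ everywhere. First, near each $s_0\in S$ we add $(s-s_0)^kh$ times a bump function, with $h\in W_n$ small, to achieve $\partial_s^kP(s_0)\in Y$. Then $\partial_s^kP$ lies in $Y$ on a compact neighbourhood of $S\cup\{\pm1\}$. Next we add $\chi(s)s^kh$, where $\chi$ has compact support in $(-1,1)\setminus S$ and equals 1 on the part of $(-1,1)$ outside a smaller neighbourhood. Almost every small $h$ works, since a smooth one-parameter family of translates of $W_n\setminus Y$ has measure zero.

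These perturbations are $C^{m+1}$-small and preserve the $(k-1)$-jets on $S$, and (T2) and (T3) are open conditions. By (S) we obtain a template of level $k$ with the same classes $b_i^\pm$ for $k_i<k$.

It remains to show the following. Given a template of level $k$ and an index $o$ with $k_o=k$, we can replace $b_o^+$ by any class without changing any other $b_i^\pm$ with $k_i\leq k$.

\emph{Step 2: a loop for the $k$th derivative.} Call $\zeta\in\C$ \emph{generic} if $\mu\zeta/\alpha_o\notin\R$ for the leading coefficient $\mu$ of each non-zero difference $D_i-D_o$ or $Q_i-Q_o$. Choose $s_*\in(-1,1)\setminus S$, so that $\partial_s^kP(s_*)\in Y$. After a small perturbation near $s_*$, the numbers $\partial_s^pP_j(s_*)$ with $p<k$ are generic.

Take the paths $\psi^l$ of Lemma~\ref{lem:gen} for $N_o$ and $\alpha_o$. Lift them to paths $\Psi^l$ in $W_n$ with $\partial_z^{e_o}\Psi^l=\psi^l$, whose coefficients $\Psi^l_j$ with $j<e_o$ are constants independent of $l$. We choose these constants in the order $j=e_o-1,\ldots,0$, so that they are generic and $\partial_z^j\Psi^l$ has simple roots throughout. This is possible because the critical values to be avoided vary smoothly except at finitely many parameters, and so form a null set. Together with Lemma~\ref{lem:gen} i), this shows that $\partial_z^{e_i}\Psi^l$ is nodal for every $i$. It has the same nodes of type $\infty$ as $\psi^l$. It has the node of type $0$ if $e_i=e_o$, and none otherwise.

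Join $\partial_s^kP(s_*)$ to the common starting point of the $\Psi^l$ by a path in $Y$. Given a word in the Artin generators of $\mathbb{B}_{N_o}$, define a smooth loop $\ell$, stationary near its ends, as follows. Follow the joining path. For each letter $\sigma_l^{\pm1}$, traverse $\Psi^l$ and return. Finally, return along the joining path.

\emph{Step 3: inserting the loop.} For small $\rho>0$ choose a smooth $\varphi$, supported in $|s-s_*|\leq2\rho$, such that $\partial_s^kP+\varphi$ runs through $\ell$ on $|s-s_*|\leq\rho$ and $\varphi=O(\rho)$ elsewhere. Let $\Phi$ be the $k$-fold primitive of $\varphi$ that vanishes to the left of its support. Since $\varphi$ is bounded independently of $\rho$, all derivatives of $\Phi$ of order less than $k$ are $O(\rho)$ on $[-1,1]$. Replace $P$ by $P+\chi\Phi$, where $\chi$ is a fixed cutoff function that equals 1 near $s_*$ and is supported in $(-1,1)\setminus S$.

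For $k_i<k$ the path $\gamma^i$ changes by a $C^0$-small amount away from its nodes. For $k_i=k$ the same is true, except that the loop $\partial_z^{e_i}\ell$ is inserted. We add the new nodes to $S$ and give them the owner $o$. Then (T1) holds. So does (T3), by Lemma~\ref{lem:gen} ii), because $Q_i=Q_o$ implies $\alpha_i=\alpha_o$ and $\gamma^i_{N_i-2}=\gamma^o_{N_o-2}$.

Consider (T2) at a new node $s_0$. The leading terms cancel in $\Delta$. Hence either $p<k$, or $s_0$ has type $0$ and $j<e_o$.
\begin{itemize}
\item If $p<k$, then $\partial_s^pP_j(s_0)$ is within $O(\rho)$ of a generic number, namely the old value at $s_*$.
\item If $p=k$ and $j<e_o$, then $\partial_s^pP_j(s_0)$ is the generic constant $\Psi^l_j$.
\item If $p>k$ and $j<e_o$, then $\partial_s^pP_j(s_0)=0$. We correct this by an arbitrarily $C^{m+1}$-small perturbation of the $P_j$ with $j<e_o$, supported near the new nodes of type $0$ and preserving the $k$-jets there. It makes all these derivatives, for $k<p\leq m$, equal to one small generic number. It affects only the paths $\gamma^i$ with $e_i<e_o$. For $k_i\leq k$ these have no nodes on its support, so their classes are unchanged.
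\end{itemize}
The new velocities lie in $\alpha_o\R$ and are opposite at partners. Thus (T2) holds, and by \eqref{eq:labels} partners receive opposite labels whenever $\Delta\neq0$, in both labellings.

We are free to choose the signs $\varepsilon^\pm$ at the new nodes of type $0$. We take the signs $\varepsilon^-$ opposite at partners. We take the signs $\varepsilon^+$ equal at partners, so that each excursion gives its letter of the word, as in Lemma~\ref{lem:gen} iii). By (R) and (S), all classes other than $b_o^+$ are unchanged, while the given word is inserted into $b_o^+$. Since the word is arbitrary, so is the new class $b_o^+$.
\end{proof}

\section{Singularities with prescribed derivatives}\label{sec:sing}

We first recall how braids describe links of singularities. Let $F$ be semiholomorphic and suppose that $F(u,0)$ has a zero of finite order $N\geq1$ at $u=0$. By the Weierstrass preparation theorem in $\C\{u,x,y\}$, it is a unit times a polynomial $G$ of degree $N$ in $u$ with constant leading coefficient.

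\begin{lemma}\label{lem:link}
The differential $dF$ has rank 2 on $V_F\setminus\{0\}$ near the origin if and only if $G(\cdot,v)$ has distinct roots for all small $v\neq0$. In this case, for small $\rho$, the hypersurfaces $t|u|^2+|v|^2=\rho^2$, $0\leq t\leq1$, are transverse to the local zero set of $F$, and $L_F$ is the closure of the braid that these roots form over $|v|=\rho$.
\end{lemma}
\begin{proof}
At a simple root $F_u\neq0$, so the rank is 2. If multiple roots accumulate at the origin, the curve selection lemma \cite[Section 3]{milnor} gives an analytic arc from the origin in $\{F=F_u=0\}$. On it $v$ is not constant and $F_v\dot v+F_{\bar v}\dot{\bar v}=0$, so the rank is less than 2.

If transversality failed arbitrarily close to the origin, curve selection would give an analytic arc from the origin in $V_F$ on which $t\,(|u|^2)'+(|v|^2)'=0$, with $t$ varying in $[0,1]$. This is impossible, since near the origin the first summand is non-negative and the second is positive. Projecting the intersections radially to the unit sphere gives an isotopy from the closed braid ($t=0$) to $L_F$ ($t=1$).
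\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:braids}]
Take a template as in Proposition~\ref{prop:template}. Choose $\kappa\in(0,1)$ with $|\im\beta|>\kappa|\beta|$ for all numbers $\beta$ in (T2). Choose $\delta$ so small that Lemma~\ref{lem:resolve} applies to both labellings of every $\gamma^i$, and that the resulting paths have their endpoints in $\Omega_i(\mp1)$.

\emph{Step 1: polynomial approximation.} Let $\lambda_M=s^2+(s/2)^{2M}$. We claim that there are polynomial paths $T^M$ in $W_n$, with degrees and coefficients bounded independently of $M$, such that for large $M$ the path $P^M=P^{\lambda_M}+T^M$ has these properties:
\begin{enumerate}
\item[(P1)] $P^M$ and $P$ have the same $m$-jet at each point of $S$;
\item[(P2)] $\|\partial_z^{e_i}\partial_s^{k_i}P^M-\gamma^i\|_{C^1[-1,1]}<\delta/2$ for all $i$;
\item[(P3)] $|\partial_s^kT^M_j|\leq\frac18|\partial_s^kP^{\lambda_M}_j|$ for $|s|\geq1$, $k\leq m$ and $j<n$.
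\end{enumerate}
To see this, approximate $P-P^*$ closely in $C^{m+1}[-3,3]$ by a polynomial with the same $m$-jets on $S$. Then add the Hermite interpolant of the $m$-jets of $P^*-P^{\lambda_M}$ on $S$. This interpolant has bounded degree and tends to zero, since $P^{\lambda_M}\to P^*$ in $C^{m+1}[-1,1]$. We get (P1) and (P2). For $1\leq|s|\leq3$, the path $T^M$ is $C^m$-small and $|\partial_s^kP_j^{\lambda_M}|\geq C_j$. For $|s|\geq3$ we have $|\partial_s^kP_j^{\lambda_M}|\geq C_j2^{-m}|s/2|^{2M-m}$, which dominates any fixed polynomial when $M$ is large. This gives (P3).

\emph{Step 2: the polynomial.} Put
\[
w=2m,\qquad H=2Mmw,\qquad d_j=(2(n-j)-1)H,\qquad\Lambda=4Hm.
\]
These numbers are even, and $d_j=w\deg P^M_j$ for large $M$. Let $R^1,\ldots,R^{\Lambda+1}$ be polynomial paths in $W_n$ of degree less than $(m+1)|S|$ in $s$, to be chosen below. With $s=y/x^w$ define
\begin{equation}\label{eq:f}
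a_j(x,y)=x^{d_j}\Bigl(P^M_j(s)+\sum_{\nu=1}^{\Lambda+1}x^\nu R^\nu_j(s)\Bigr),\qquad f=E(x,y)\frac{u^n}{n!}+\sum_{j<n}a_j(x,y)\frac{u^j}{j!}.
\end{equation}
For large $M$ the $a_j$ are polynomials in $x$ and $y$, so $f$ is semiholomorphic with $\deg_uf=n$. Give $x$ the weight 1 and $y$ the weight $w$. The lowest part of $a_j$ is $x^{d_j}P^M_j(s)$, of weight $d_j\geq H>w(m+1)$. Hence all derivatives of $a_j$ of order at most $m+1$ vanish at the origin. It follows that $D_if$ is singular at the origin and that $D_if(u,0)=\alpha_iu^{N_i}/N_i!+O(u^{N_i+1})$.

By the chain rule,
\begin{equation}\label{eq:chain}
\partial_y^p\partial_x^qa_j=x^{d_j-wp-q}\Bigl(\prod_{t=0}^{q-1}(d_j-wp-t-ws\partial_s)\,\partial_s^pP^M_j+O(x)\Bigr),
\end{equation}
where the bracket is a polynomial in $s$ and $x$. Here and below, $O(\cdot)$ refers to $x\to0$ with $M$ fixed. Consider a node with the notation of (T2). By (P1), the value of $\mu/\omega$ times the bracket at $(s,x)=(s_0,0)$ is a number $\beta_M$ with $\beta_M/d_j^q\to\beta$ as $M\to\infty$. It does not depend on the $R^\nu$. We now fix $M\geq2$ so large that all of the above holds and, for all these numbers,
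\begin{equation}\label{eq:betaM}
\sgn\im\beta_M=\sgn\im\beta,\qquad|\im\beta_M|>\kappa|\beta_M|.
\end{equation}

For $l<N_i$ let $c^i_l=\partial_u^lD_if|_{u=0}$. A monomial $\partial_u^j\partial_y^p\partial_x^q$ of $D_i$ contributes a multiple of $\partial_y^p\partial_x^qa_{l+j}$ to $c_l^i$, of weight at least $d_l-(2Hj+wp+q)$. On monomials of degree at most $m$, the number $2Hj+wp+q$ is strictly increasing in the lexicographic order, because $q<w$ and $wp+q\leq wm<2H$. Therefore
\begin{equation}\label{eq:g}
c^i_l=x^{d_{l+e_i}-wk_i}g^i_l(s,x),\qquad g^i(s,0)=\partial_z^{e_i}\partial_s^{k_i}P^M(s),
\end{equation}
where the $g^i_l$ are polynomials. The coefficient of $x^\nu$ in $g^i_l$, for $1\leq\nu\leq\Lambda+1$, is $\partial_s^{k_i}R^\nu_{l+e_i}$ plus terms that depend only on $P^M,R^1,\ldots,R^{\nu-1}$. So by Hermite interpolation we can choose $R^1,R^2,\ldots$ in turn such that at every $s_0\in S$, with owner $o$, the following congruences hold modulo $x^{\Lambda+2}$:
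\begin{equation}\label{eq:owner}
\begin{aligned}
&g^o_{N_o-1}(s_0,x)\equiv0&&\text{(type $\infty$)},\\
&g^o_1(s_0,x)\equiv0,\quad g^o_0(s_0,x)\equiv\rmi\omega\varepsilon^+x^{\Lambda'}&&\text{(type $0$)}.
\end{aligned}
\end{equation}
Here $\Lambda'=\Lambda$ if $\varepsilon^+=\varepsilon^-$, and $\Lambda'=\Lambda+1$ otherwise. The constant terms in \eqref{eq:owner} vanish by (P1). This completes the definition of $f$.

\emph{Step 3: rescaling.} Fix $i$ and write $N=N_i$. By Weierstrass preparation there is a unit $U=\sum U_l(x,y)u^l/l!$ with $U(0)=1$ such that
\[
G:=U\cdot D_if=\alpha_i\frac{u^N}{N!}+\sum_{l<N}\tilde c_l(x,y)\frac{u^l}{l!},\qquad\tilde c_l=\sum_{t\leq l}\binom ltU_{l-t}\,c^i_t.
\]
Substituting $u=x^{2H}z$ and $y=x^ws$, we get
\begin{equation}\label{eq:rescale}
x^{wk_i-d_{e_i}}G=[\theta,\tilde g],\qquad\tilde g_l=\sum_{t\leq l}\binom ltx^{2H(l-t)}U_{l-t}\,g^i_t,\qquad\theta=|x|^K,\quad K=\frac{H+wk_i}2.
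\end{equation}
Note that $wm<K<H$. The rescaling factors are even powers of $x$, hence positive. Positive rescalings preserve $X_i$ and $\Omega_i(\pm1)$, and they do not change homotopy classes.

\emph{Step 4: the region $|y|\leq x^w$.} We show that for small $x\neq0$ the pair $(\theta,\tilde g(\cdot,x))$ lies in the set $\mathcal{U}(\kappa,\delta)$ of $\gamma^i$, for the labelling indexed by the sign of $x$. The $C^1$-condition follows from (P2), \eqref{eq:g} and \eqref{eq:rescale}. Let $s_0$ be a node of $\gamma^i$ with owner $o$, and let $\xi$ be formed from $\tilde g$ as in Section~\ref{sec:paths}.

Suppose that $s_0$ has type $0$. If $i=o$, then \eqref{eq:owner} and \eqref{eq:rescale} give $\xi=\rmi\varepsilon^+x^{\Lambda'}(1+O(x))$ and $\tilde g_1(s_0)=O(x^{\Lambda'})$. So \eqref{eq:a} holds with the label $\varepsilon^{\sgn x}$. If $i\neq o$, then $\Delta\neq0$ and
\[
g^i_l-g^o_l=x^{wk_o-d_{l+e_o}}\,\partial_u^l\Delta f|_{u=0}.
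\]
Put $\nu=2H(e_o-j)+w(k_o-p)-q$, so that $0<\nu<\Lambda$. From \eqref{eq:chain}, \eqref{eq:owner} and \eqref{eq:rescale} we obtain $\xi=\beta_Mx^\nu(1+O(x))$ and $\tilde g_1(s_0)=O(x^\nu)$. Since $\nu\equiv q$ modulo 2, it follows from \eqref{eq:betaM} that \eqref{eq:a} holds with the label in \eqref{eq:labels}.

Suppose that $s_0$ has type $\infty$. The coefficient $c^i_{N_i-1}$ is $Q_ia_{n-1}$ plus derivatives of the $a_t$ with $t\leq n-2$, which have weight at least $d_{n-1}+2H-wm$. The same is true for $o$. Hence \eqref{eq:owner} and \eqref{eq:rescale} give, at $s=s_0$,
\[
\omega\xi=(1+O(x))\,x^{wk_o-d_{n-1}}(Q_i-Q_o)a_{n-1}+O(x^H).
\]
If $\Delta=0$, then $\xi=O(x^H)=o(\theta)$, which gives \eqref{eq:c}. If $\Delta\neq0$, then $\xi=\beta_Mx^\nu(1+O(x))$ with $\nu=w(k_o-p)-q\leq wm<K$. Thus $\theta=o(|\xi|)$, and \eqref{eq:b} holds with the label in \eqref{eq:labels}.

By Lemma~\ref{lem:resolve}, $G$ has distinct roots on the segment $\{x\}\times[-x^w,x^w]$. Traversed upwards, this segment represents $b_i^+$ if $x>0$ and $b_i^-$ if $x<0$.

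\emph{Step 5: the region $|y|\geq x^w$.} We show that $G\in\Omega_i(\sgn y)$ at all points of this region that are near the origin and different from it. Let $j=l+e_i$. The lowest weighted homogeneous part of $\tilde c_l$ is $x^{d_j-wk_i}\partial_s^{k_i}P^M_j(s)$. We compare it with the weighted homogeneous polynomial
\[
h_l(x,y)=x^{d_j-wk_i}\partial_s^{k_i}P^{\lambda_M}_j(s).
\]
Away from the origin, $h_l$ has the sign $(\sgn y)^{k_i}$ throughout the region. This follows from Lemma~\ref{lem:concave} for $x\neq0$, and from $h_l(0,y)=C_j\partial_y^{k_i}(y/2)^{2Mm_j}$ for $x=0$. The region is closed and invariant under weighted dilations, so $|h_l|$ is comparable to $\varrho^{d_j-wk_i}$, where $\varrho=|x|+|y|^{1/w}$. Terms of higher weight are therefore negligible, and (P3) gives $|\tilde c_l-h_l|\leq\frac14|h_l|$ near the origin.

This proves the sign conditions in \eqref{eq:omega}. For $0<l<N-1$, Lemma~\ref{lem:concave} and continuity give $h_l^2\geq36h_{l-1}h_{l+1}$. The required inequality for the $\tilde c_l$ follows, since $36\cdot(3/5)^2>9$. For $l=N-1$, the quotient $|\tilde c_{N-1}|^2/|\alpha_i\tilde c_{N-2}|$ is comparable to $\varrho^{-H-wk_i}$ and tends to infinity.

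\emph{Conclusion.} The two regions cover the plane, so $G$ has distinct roots for all small $v\neq0$. By Lemma~\ref{lem:link} the singularity of $D_if$ is weakly isolated. Go counterclockwise around the rectangle with vertices $(\pm\rho,\pm\rho^w)$, for small $\rho$. Its horizontal sides are mapped into the contractible sets $\Omega_i(\pm1)$. Its vertical sides contribute $b_i^+$ and $(b_i^-)^{-1}$. The braid of roots is therefore $b_i^+(b_i^-)^{-1}=B_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Alexander's theorem and Markov stabilisation, for large $n$ each $L_i$ is the closure of a braid on $n-e_i$ strands. Apply Theorem~\ref{thm:braids} and Lemma~\ref{lem:link}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:real}]
Regard the operators $\partial^I$ as monomials on the space $\C^4$ of complex covectors. Choose covectors $\zeta,\zeta'$ with non-zero entries such that the numbers $\zeta^I/\zeta'^I$, $|I|\leq m$, are distinct. The complex vectors annihilated by $\zeta$ and $\zeta'$ form a space of dimension at least 2. It contains a vector $Z$ whose real and imaginary parts are linearly independent. Choose positively oriented linear coordinates $(u,v)$ with $Z=\partial_{\bar u}$.

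On polynomials that are semiholomorphic in these coordinates, $\partial^I$ acts as the operator in $\C[\partial_u,\partial_v,\partial_{\bar v}]$ obtained by restricting its symbol to the annihilator of $Z$. This hyperplane contains $\zeta$ and $\zeta'$, so the restrictions are non-zero and pairwise non-proportional. Theorem~\ref{thm:main} now applies. An orientation-preserving linear change of coordinates does not alter the link of a singularity.
\end{proof}

Suppose that the $D_i$ are monomials in $\partial_u,\partial_v,\partial_{\bar v}$ and that the $L_i$ are knots of braid index $\operatorname{br}(L_i)\geq3$. Then Theorem~\ref{thm:braids} achieves
\[
\deg_uf=\max_i\bigl(e_i+\operatorname{br}(L_i)\bigr),
\]
and this is optimal. Indeed, $D_if(u,0)$ cannot vanish identically, as otherwise the unknot $v=0$ would be a component of $L_i$. By Lemma~\ref{lem:link}, $L_i$ is then the closure of a braid with at most $\deg_uf-e_i$ strands.

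\section{Isolated singularities}\label{sec:iso}

We use two known facts about the Ozsv\'ath--Szab\'o invariant $\tau$, which satisfies $|\tau(K)|\leq g(K)$ for every knot $K$ of genus $g(K)$. First, if $K$ is the closure of a braid with $n$ strands and exponent sum $b$, then $b-n\leq2\tau(K)-1$. This is Plamenevskaya's inequality \cite{plam}; see \cite[Section 2]{hedden} for its translation to braids. Second, a fibered knot is strongly quasipositive if and only if $\tau(K)=g(K)$, by Hedden \cite[Theorem 1.2]{hedden}.

\begin{proof}[Proof of Theorem~\ref{thm:iso}]
We may assume that $K=L_f$ is non-trivial. Then $f(u,0)$ has a zero of finite order $n$ at $u=0$. By Lemma~\ref{lem:link}, $K$ is the closure of the $n$-strand braid $B$ formed by the roots of $f$ over a small circle $|v|=\rho$. Applied to $f_u$, the same lemma shows that near the origin $\Gamma=V_{f_u}\setminus\{0\}$ is a covering of the punctured $v$-disk and that $f_{uu}\neq0$ on $\Gamma$. Since $L_{f_u}$ is a knot, $\Gamma$ is connected.

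On $\Gamma$ the differential $df=f_v\,dv+f_{\bar v}\,d\bar v$ has rank 2, because the singularity is isolated. Hence $J=|f_v|^2-|f_{\bar v}|^2$ has a constant sign on $\Gamma$. Replacing $v$ by $\bar v$ mirrors $K$ and reverses this sign, so we may assume that $J>0$.

For sufficiently small $c\neq0$, let $\Sigma$ be the part of $f^{-1}(c)$ near the origin that lies over the disk $|v|\leq\rho$. It is an $n$-fold branched cover of this disk, ramified at the points of $\Sigma\cap\Gamma$. Near such a point we can write $f=\zeta^2+\phi(v)$, where $\zeta$ is a holomorphic coordinate on the fibers of $v$ and $\phi$ has Jacobian $J>0$. So the ramification is simple, and the point contributes $+1$ to the winding number of the discriminant of $f-c$ along $|v|=\rho$. This winding number is the exponent sum $b$ of $B$. Thus there are exactly $b$ ramification points, and $\Sigma$ has Euler characteristic $n-b$.

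For small $c$, the hypersurfaces in Lemma~\ref{lem:link} are also transverse to $f^{-1}(c)$. Hence $\Sigma$ is diffeomorphic to the intersection of $f^{-1}(c)$ with the ball of radius $\rho$. By \cite[Theorem 11.2 and its proof]{milnor}, $K$ is fibered and this intersection is diffeomorphic to its fiber surface. Therefore
\[
2g(K)-1=b-n\leq2\tau(K)-1\leq2g(K)-1.
\]
So $\tau(K)=g(K)$, and $K$ is strongly quasipositive. The figure-eight knot is amphichiral, so it has $\tau=0$, while its genus is 1. This proves the last statement.
\end{proof}

\end{document}
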